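\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\Hdim}{\operatorname{\mathsf{H\text{-}dim}}}
\newcommand{\Gdim}{\operatorname{\mathsf{G\text{-}dim}}}
\newcommand{\HH}{\operatorname{\mathsf{H}}}
\newcommand{\pd}{\operatorname{\mathsf{pd}}}
\newcommand{\id}{\operatorname{\mathsf{id}}}
\newcommand{\depth}{\operatorname{\mathsf{depth}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\Tor}{\operatorname{\mathsf{Tor}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Tr}{\operatorname{\mathsf{Tr}}}
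\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Rigid modules and Koszul homology]{Homological dimensions of rigid modules\\ via Koszul homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in full generality, of the theorem of Celikbas, Gheibi, Rahro Zargar and Sadeghi that bounds homological dimensions by the vanishing of one Ext into a rigid module. The stable module theory in the original argument is replaced by an elementary isomorphism between an Ext module of the transpose and a Koszul homology module. For rigid-test modules we also give a direct proof that comes down to inspecting a single cycle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper $(R,\fm,k)$ denotes a commutative Noetherian local ring, and ``module'' means finitely generated $R$-module.

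A minimal free resolution of a module $M$ ends before degree $n$ as soon as $\Ext^n_R(M,k)=0$. Celikbas, Gheibi, Rahro Zargar and Sadeghi \cite{CGSZ} showed that every rigid-test module, as defined in (\ref{rigid}), detects projective dimension in a similar way:

\begin{thm}[{\cite[1.1]{CGSZ}}]\label{thmint}
The following hold for every nonzero module $M$ and every nonzero rigid-test module $N$.
\begin{enumerate}[\rm(i)]
\item If $n\geq\depth(N)$ and $\Ext^n_R(M,N)=0$, then $\pd(M)<n$.
\item $\pd(M)=\sup\{i:\Ext^i_R(M,N)\neq0\}$.
\item $R$ is regular whenever one of $\pd(N)$ and $\id(N)$ is finite.
\end{enumerate}
\end{thm}

They deduce this from their main theorem \cite[5.8]{CGSZ}, which also takes into account a Serre condition on $M$, weaker forms of rigidity for $N$, and other homological dimensions. Its predecessors are due to Jothilingam \cite[Corollary 1]{Jot2} for regular rings and to Sadeghi \cite[Section 3]{Sa} for complete intersections. The later treatments known to us, such as \cite[2.16]{CIST} and \cite[2.1 and 2.4]{JM}, quote these results from \cite{CGSZ}. Our purpose is to give a simpler proof of the whole main theorem, which is Theorem \ref{main} below.

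As in \cite{CGSZ} and \cite{Sa}, we use rigidity to bound the homological dimension of the transpose $X=\Tr\Omega^nM$. The work lies in showing that this dimension cannot be small and positive. In \cite{CGSZ} this is done with the Auslander--Bridger theory of $n$-torsion-free modules: one transfers the Serre condition to $\Omega^nM$, localizes at an associated prime of an Ext module, realizes the localized module as a syzygy of an iterated transpose up to free summands, and computes its depth. We replace these steps by the formula
\[
\Ext^s_R(\Tr\Omega^nM,R)\;\cong\;\HH_{n+1}(x_1,\dots,x_s;M).
\]
Here $s$ is the first positive degree in which the left side is nonzero, and $x_1,\dots,x_s$ is a regular sequence that annihilates it. The formula comes from reducing one complex modulo the $x_i$. It shows at once that $s>n$, since the Koszul complex has length $s$. A Serre condition of order $r$ kills the top $r$ Koszul homology modules, and so gives $s>n+r$.

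Theorem \ref{thmint} needs even less. If $\pd(M)>n$, then the surjection that defines $X$ represents a nonzero element of $\Tor^R_{n+1}(M,X)$, and so $\pd(X)>n$.

Section 2 contains the definitions and the textbook facts that we use. The proof of the main theorem occupies Sections 3 and 4. In Section 5 we prove Theorem \ref{thmint} directly, without localization or Gorenstein dimension.

\section{Definitions}

We write $(-)^*=\Hom_R(-,R)$. The zero module has depth $\infty$, and each of its homological dimensions is $-\infty$.

\begin{chunk}\label{rigid} (\cite{Au}, \cite{DLM}, \cite{CGSZ})
A module $N$ is \emph{Tor-rigid} if, for all modules $X$ and all $i\geq1$, the vanishing of $\Tor_i^R(X,N)$ implies that of $\Tor_{i+1}^R(X,N)$. It is \emph{strongly-rigid} if the vanishing of such a $\Tor_i^R(X,N)$ always implies $\pd(X)<\infty$. A \emph{rigid-test} module is one with both properties.
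\end{chunk}

\begin{chunk}\label{transpose} (\cite{AB})
Fix a resolution $(F,\partial)$ of $M$ by finitely generated free modules. For $n\geq0$, the $n$th \emph{syzygy} of $M$ and its \emph{transpose} are
\[
\Omega^nM=\coker(\partial_{n+1}),\qquad
\Tr\Omega^nM=\coker(\partial_{n+1}^*\colon F_n^*\to F_{n+1}^*).
\]
The latter is denoted $\mathcal{T}_{n+1}M$ in \cite{CGSZ}. Both are determined up to free summands, and Sections 3 and 4 apply to any choice of $F$. Since $\partial_{n+1}^{**}=\partial_{n+1}$, each of the two modules is a transpose of the other.
\end{chunk}

\begin{chunk}\label{serre}
A module $M$ satisfies $(\widetilde{\mathsf S}_r)$ if $\depth(M_\fp)\geq\min\{r,\depth(R_\fp)\}$ for each prime $\fp$.
\end{chunk}

\begin{chunk}\label{koszul} (\cite[1.2.10, 1.6.14 and 1.6.17]{BH})
Let $M\neq0$ and let $I$ be a proper ideal. The maximal length of an $M$-regular sequence in $I$ is
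\[
\grade(I,M)=\inf\{\depth(M_\fp):\fp\supseteq I\}.
\]
If $\bx=x_1,\dots,x_s$ generates $I$, then the Koszul homology $\HH_i(\bx;M)$ is zero for $i>s-\grade(I,M)$. If $\bx$ is $R$-regular, then $\HH_i(\bx;M)\cong\Tor_i^R(M,R/(\bx))$.
\end{chunk}

\begin{chunk}\label{gdim} (\cite{AB}; see \cite[1.2.7, 1.3.2 and 1.4.8]{Ch})
If the Gorenstein dimension $\Gdim(X)$ is finite, then it equals $\sup\{i:\Ext^i_R(X,R)\neq0\}$, it is at most $\depth(R)$, and it stays finite under localization. For such an $X$ it follows that
\[
\depth(R_\fp)\geq s\quad\text{for all }\fp\in\Supp\Ext^s_R(X,R).
\]
\end{chunk}

\begin{chunk}\label{hdim} (\cite[Section 5]{CGSZ})
By $\Hdim$ we mean a \emph{homological dimension}, such as $\pd$ or $\Gdim$, with the following properties for all modules $L$; see also Remark \ref{axiom}.
\begin{enumerate}[\rm(i)]
\item $\Gdim(L)\leq\Hdim(L)\leq\pd(L)$. When $\Hdim(L)<\infty$, it is equal to $\sup\{i:\Ext^i_R(L,R)\neq0\}$.
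\item $\Hdim(L)\leq0$ implies $\Hdim(\Tr L)\leq0$.
\item $\Hdim(\Omega^nL)\leq0$ implies $\Hdim(L)\leq n$.
\end{enumerate}
\end{chunk}

\section{Auslander's transpose and Koszul homology}

In this section $M$ is a nonzero module with free resolution $F$, $n$ is a nonnegative integer, and $X=\Tr\Omega^nM$.

Our first statement goes back to Auslander \cite{Au2}; see also \cite{Jot} and \cite[4.2]{CGSZ}. It is usually read off from the four-term exact sequence in \cite[2.8]{AB}. We prove it directly.

\begin{lem}\label{exttor}
Let $n\geq1$ and let $N$ be a nonzero module with $\Ext^n_R(M,N)=0$. Then $\Tor_1^R(X,N)=0$. If also $\Tor_2^R(X,N)=0$, then $\Ext^n_R(M,R)=0$.
\end{lem}

\begin{proof}
With $W=\coker(\partial_n^*)$ and $Z=\im(\partial_{n+1}^*)$, we have exact sequences
\[
0\to\Ext^n_R(M,R)\to W\xrightarrow{\alpha}Z\to0,
\qquad
0\to Z\xrightarrow{\beta}F_{n+1}^*\to X\to0.
\]
As $\Hom_R(F,N)\cong F^*\otimes_RN$, the kernel of $\beta\alpha\otimes N$ is $\Ext^n_R(M,N)=0$. Since $\alpha\otimes N$ is onto, both $\beta\otimes N$ and $\alpha\otimes N$ are injective. The former gives $\Tor_1^R(X,N)=0$. The latter shows that $\Tor_2^R(X,N)\cong\Tor_1^R(Z,N)$ maps onto $\Ext^n_R(M,R)\otimes_RN$, so the last assertion follows from Nakayama's lemma.
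\end{proof}

Next we prove the formula from the introduction. The degree shifting in the proof is that of Rees's classical computation of grade; compare \cite[1.2.4]{BH}. We apply it to a complex that agrees with the resolution of $M$ on the left and computes $\Ext_R(X,R)$ on the right.

\begin{prop}\label{formula}
Let $s\geq1$ and suppose $\Ext^i_R(X,R)=0$ for $0<i<s$. If $\bx=x_1,\dots,x_s$ is an $R$-regular sequence that annihilates $E=\Ext^s_R(X,R)$, then $E\cong\HH_{n+1}(\bx;M)$.
\end{prop}

\begin{proof}
Extend $\partial_{n+1}^*$ to a free resolution $\cdots\to P_3\to P_2\to F_n^*\to F_{n+1}^*$ of $X$. Its dual begins with $\partial_{n+1}$, so we can attach the tail of $F$ and form the complex
\[
D=(\cdots\to F_{n+3}\to F_{n+2}\to F_{n+1}\to F_n\to P_2^*\to P_3^*\to\cdots),
\]
with $F_{n+1}$ in cohomological degree $0$. Then $\HH^i(D)=0$ for $i<s$, and $\HH^s(D)=E$.

Set $D_j=D/(x_1,\dots,x_j)D$. Since $x_jE=0$, the long exact sequence of
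\[
0\to D_{j-1}\xrightarrow{x_j}D_{j-1}\to D_j\to0
\]
shows, by induction on $j$, that $\HH^i(D_j)=0$ for $i<s-j$ and $\HH^{s-j}(D_j)\cong E$. For $j=s$ we obtain $E\cong\HH^0(D_s)=\Tor_{n+1}^R(M,R/(\bx))\cong\HH_{n+1}(\bx;M)$.
\end{proof}

\begin{cor}\label{gap}
If $M$ satisfies $(\widetilde{\mathsf S}_r)$ and $\Gdim(X)<\infty$, then $\Ext^i_R(X,R)=0$ for $1\leq i\leq n+r$.
\end{cor}

\begin{proof}
Let $s\geq1$ be least with $E=\Ext^s_R(X,R)\neq0$; if there is no such $s$, we are done. By (\ref{gdim}) and (\ref{koszul}), the annihilator of $E$ contains an $R$-regular sequence $\bx$ of length $s$. Each prime $\fp$ containing $\bx$ has $\depth(R_\fp)\geq s$, so $(\widetilde{\mathsf S}_r)$ gives $\grade((\bx),M)\geq\min\{r,s\}$. Now $\HH_{n+1}(\bx;M)\neq0$ by Proposition \ref{formula}, and hence $n+1\leq s-\min\{r,s\}$ by (\ref{koszul}). This forces $s\geq n+r+1$.
\end{proof}

\section{Main theorem}

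We can now prove \cite[Theorem 5.8]{CGSZ}. Hypothesis $(\ast)$ below is the condition \cite[5.4]{CGSZ}, written out for the modules at hand.

\begin{thm}\label{main}
Let $r\geq0$, and let $M$ and $N$ be nonzero modules such that $M$ satisfies $(\widetilde{\mathsf S}_r)$.
\begin{enumerate}[\rm(1)]
\item If $\Gdim(\Tr M)<\infty$, then $\Ext^i_R(\Tr M,R)=0$ for $1\leq i\leq r$.
\item Let $n\geq1$ be such that $\Ext^n_R(M,N)=0$, and put $X=\Tr\Omega^nM$.
\begin{enumerate}[\rm(i)]
\item Suppose $\depth(R)\leq n+r$ and $N$ is strongly-rigid. Then $\pd(M)<n$.
\item Suppose $\depth(N)\leq n+r$, $N$ is Tor-rigid, and
\begin{equation}\tag{$\ast$}
\Tor_1^R(X,N)=0\ \Longrightarrow\ \Hdim(X)=\depth(N)-\depth(X\otimes_RN).
\end{equation}
Then $\Hdim(M)<n$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is the case $n=0$ of Corollary \ref{gap}.

We treat the two cases of (2) together, taking $\Hdim=\pd$ in case (i). Lemma \ref{exttor} gives $\Tor_1^R(X,N)=0$. In case (i) this makes $\pd(X)$ finite, hence at most $\depth(R)$. In case (ii) it gives $\Hdim(X)\leq\depth(N)$ by $(\ast)$. Either way $\Hdim(X)\leq n+r$, so Corollary \ref{gap} and (\ref{hdim})(i) yield $\Hdim(X)\leq0$. As $\Omega^nM$ is a transpose of $X$, we get $\Hdim(M)\leq n$ from (\ref{hdim})(ii) and (iii).

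Finally $\Tor_2^R(X,N)=0$, because $X$ is free in case (i) and $N$ is Tor-rigid in case (ii). Thus $\Ext^n_R(M,R)=0$ by Lemma \ref{exttor}, and $\Hdim(M)<n$ by (\ref{hdim})(i).
\end{proof}

\begin{rmk}\label{axiom}
Properties (\ref{hdim})(i) and (ii) are listed in \cite[5.2 and 5.3]{CGSZ}. The standard property (\ref{hdim})(iii) is used without comment near the end of the proof of \cite[5.8]{CGSZ}, and it has to be understood as part of the notion of a homological dimension. Indeed, the invariant that agrees with $\Gdim$ when $\Gdim\leq0$, and with $\pd$ otherwise, has all the properties listed there. Yet (2)(ii) fails for it when $R=k[\![x,y]\!]/(xy)$, $M=k$, $N=R$, $n=2$ and $r=0$.
\end{rmk}

\section{Projective dimension via rigid-test modules}

Theorem \ref{thmint} follows from Theorem \ref{main} and Auslander's depth formula \cite[1.2]{Au}, as in \cite[6.1]{CGSZ}. Here is a shorter route, which takes only Lemma \ref{exttor} from the preceding sections. Let $F$ be the minimal free resolution of $M$, and keep the notation $X=\Tr\Omega^nM$.

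It is classical that a module $L$ with $\Tor_1^R(\Tr L,L)=0$ is free; see \cite[3.9]{Yo}. In \cite[4.2]{CGSZ}, following \cite{Jot}, this is applied to self-extensions. The next proposition is the same criterion after a dimension shift. The point is that, in this form, it also settles Theorem \ref{thmint}.

\begin{prop}\label{cycle}
If $\pd(X)\leq n$, then $\pd(M)\leq n$.
\end{prop}

\begin{proof}
The surjection $\pi\colon F_{n+1}^*\to X$ satisfies $\pi\partial_{n+1}^*=0$, so it is a cycle of degree $n+1$ in $\Hom_R(F^*,X)\cong F\otimes_RX$. Since $\Tor_{n+1}^R(M,X)=0$, we have $\pi=g\partial_{n+2}^*$ for some $g\colon F_{n+2}^*\to X$. Minimality of $F$ gives $X=\im(\pi)\subseteq\fm X$, so $X=0$. Thus $\partial_{n+1}^*$ is onto, and minimality gives $F_{n+1}=0$.
\end{proof}

We need only an inequality from Auslander's formula, and we recall its standard proof.

\begin{chunk}\label{auslander} (Auslander \cite{Au})
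If $N\neq0$, $\pd(X)<\infty$ and $\Tor_i^R(X,N)=0$ for all $i\geq1$, then $\pd(X)\leq\depth(N)$.

To see this, assume $p=\pd(X)\geq1$, and let $\overline N$ be the quotient of $N$ by a maximal $N$-regular sequence. The long exact sequences of Tor give $\Tor_i^R(X,\overline N)=0$ for $i>\depth(N)$. On the other hand, if $P$ is the minimal free resolution of $X$, then $\Tor_p^R(X,\overline N)$ contains the nonzero socle of $P_p\otimes_R\overline N$.
\end{chunk}

\begin{proof}[Proof of Theorem \ref{thmint}]
If $p=\pd(M)$ is finite, then Nakayama's lemma gives
\begin{equation}\tag{$\dagger$}
\Ext^p_R(M,N)\cong\coker(\partial_p^*\otimes N)\neq0.
\end{equation}

(i) We have $n\geq1$, since for $\depth(N)=0$ there is a nonzero map $M\twoheadrightarrow k\hookrightarrow N$. By Lemma \ref{exttor}, $\Tor_1^R(X,N)=0$. As $N$ is a rigid-test module, (\ref{auslander}) applies and gives $\pd(X)\leq\depth(N)\leq n$. Hence $\pd(M)\leq n$ by Proposition \ref{cycle}, and $(\dagger)$ excludes equality.

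(ii) This is $(\dagger)$ when $\pd(M)$ is finite, and follows from (i) when it is infinite.

(iii) If $\pd(N)<\infty$, then $\Tor_i^R(k,N)=0$ for large $i$, so $\pd(k)<\infty$ by (\ref{rigid}). If $\id(N)<\infty$, then $\pd(k)<\infty$ by (i) with $M=k$. In both cases $R$ is regular by the Auslander--Buchsbaum--Serre theorem \cite[2.2.7]{BH}.
\end{proof}

\end{document}
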